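# Plasma Resonance in Layered Superconductors with Arbitrary Disorder.

Claude

*Autonomous unpublished manuscript*

**Abstract.** Optimal bounds are derived for the frequency and the width of the $c$-axis plasma resonance in a layered BCS superconductor. They hold for any non-magnetic elastic disorder and any intra-layer gap, uniform or not, that exceeds some $\Delta_0>0$. The spectral weight below $2\Delta_0$ is at most $x/(\sinh x-x)$ times that of the condensate, where $x=\Delta_0/T$. The same number limits the squared relative width of the plasma oscillation. At zero temperature all possible Pippard kernels are characterized.

## 1. Introduction.

A layered superconductor reflects light polarized along the $c$-axis almost totally up to an edge at the plasma frequency $\omega_p$. The usual estimate of this frequency is
$$\Omega_s=\frac{c}{\lambda_z\sqrt{\mathcal E}},\tag{1}$$
where $\lambda_z$ is the London depth for currents across the layers and $\mathcal E$ is the background dielectric constant. In La$_{2-x}$Sr$_x$CuO$_4$ the edge appears only below the transition temperature [2].

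S. V. Pokrovsky and V. L. Pokrovsky [1] gave a microscopic theory of this effect. They calculated the Pippard kernel for a uniform isotropic gap and weak scatterers confined to the planes. They found that the scattering which destroys the resonance in the normal state can sharpen it in the superconducting state, and that the attenuation is exponentially small at low temperature. They left open the roles of hopping through defects and of gap anisotropy. The spatial modulation of the gap was added to this list in [3].

For a uniform gap much more is known. The conductivity has been found for any mean free path [4,5], and Anderson's exact eigenstates [6] relate it to the conductivity of the normal metal [7]. The $c$-axis reflectivity was studied further in [8]. Karuzin and Skvortsov [9] recently obtained the plasmon damping of a diffusive superconductor at all temperatures. Non-uniform gaps have been treated mainly numerically, and they produce absorption below the nominal threshold [10,11].

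The general inequalities known to us address other questions. They bound the superfluid stiffness from above by the optical weight [12], or from below by the geometry of a flat band [13]. For insulators they bound the gap by the dielectric constant [14]. None of them limits the absorption of a superconductor by its stiffness.

Here we establish such limits, with no expansion in the disorder or the hopping and without assuming a uniform gap. Let $\Delta_0$ be the minimum of the gap, and put $\hbar=k_B=1$. Let $W_<=(8/\mathcal E)\int_0^{2\Delta_0}{\rm Re}\,\sigma\,d\omega$ be the subgap spectral weight, the condensate excluded. We prove that
$$W_<\le\eta\,\Omega_s^2,\qquad \eta=\frac{x}{\sinh x-x},\qquad x=\frac{\Delta_0}{T}.\tag{2}$$
If $\Omega_s<2\Delta_0$, the frequencies $\omega$ that make up the plasma oscillation obey
$$\Big\langle\Big(\frac{\omega}{\omega_p}-\frac{\omega_p}{\omega}\Big)^2\Big\rangle\le\eta ,\tag{3}$$
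with $\omega_p$ and the average defined in Section 6. At $T=0$, under the same condition,
$$\frac1{\Omega_s^2}\le\frac1{\omega_p^2}\le\frac1{\Omega_s^2}+\frac1{4\Delta_0^2}.\tag{4}$$
None of the constants in (2)–(4) can be improved.

Sections 2 and 3 specify the model and its dielectric function. Section 4 derives a Green function identity on which the rest depends. It is turned into sum rules in Section 5 and applied to the resonance in Section 6. Section 7 discusses implications and limitations. The appendices contain an elementary inequality, the samples that saturate the bounds, and the case of a wide band.

## 2. The model.

We take a finite sample of volume $\mathcal V$ with open boundaries. The one-electron Hamiltonian $h$, counted from the chemical potential, is an arbitrary real symmetric matrix. It may describe several bands, impurities of any strength in or between the planes, and random hopping of any range. The diagonal matrix $z$ gives the coordinate of each orbital along the $c$-axis.

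Singlet pairing is described by a real symmetric matrix $\Delta$. With Pauli matrices $\tau_i$ in Nambu space, the Bogolyubov Hamiltonian is
$$H=h\tau_3+\Delta\tau_1 .\tag{5}$$
We make two assumptions:
$$[z,\Delta]=0,\qquad \Delta\ge\Delta_0>0 .\tag{6}$$
The first says that pairs form within a layer. The second, an inequality between matrices, says that the gap keeps its sign. The gap may vary with the site, the band or the in-plane momentum, and it need not commute with $h$. It may be the self-consistent gap at the temperature $T$, but the gap equation will not be used.

The Hamiltonian satisfies
$$\tau_2H\tau_2=-H,\qquad \tau_1H+H\tau_1=2\Delta .\tag{7}$$
For an eigenstate $|a\rangle$ the second relation gives $E_a\langle a|\tau_1|a\rangle\ge\Delta_0$. Hence $|E_a|\ge\Delta_0$.

A uniform vector potential $A$ along the $c$-axis replaces $h$ by $e^{i\alpha z}he^{-i\alpha z}$, where $\alpha=eA/c$. To second order, $H$ becomes
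$$H-\alpha v+\tfrac12\alpha^2h''\tau_3,\qquad v=i[h,z],\qquad h''=-[z,[z,h]].\tag{8}$$
As in [1], we define the kernel as the response at fixed $\Delta$ and neglect spatial dispersion. At the end of Section 6 the phases of different layers are allowed to move independently.

Our inequalities do not involve the size of the sample. The sum rules are linear in the kernel, so they survive both averaging over disorder and the thermodynamic limit.

## 3. Dielectric function and loss spectrum.

We normalize the Pippard kernel $K$ by writing $\mathcal E(\omega)=\mathcal E\,[1-K(\omega)/\omega^2]$. The Kubo formula reads
$$\frac{K(\omega)}{\kappa}={\rm Tr}\,[h''\tau_3f(H)]+\sum_{ab}|v_{ab}|^2\frac{f_a-f_b}{E_a-E_b-\omega}.\tag{9}$$
Here $\kappa=4\pi e^2/\mathcal E\mathcal V$, $f$ is the Fermi function, and the sum includes energies of both signs.

Put
$$b(E,E')=\frac{f(E')-f(E)}{E-E'}\ge0,$$
taking the limit when $E=E'$, and let $W_{ab}=\kappa|v_{ab}|^2b(E_a,E_b)$. Let $W$ be the positive measure that places the weight $W_{ab}$ at the frequency $u=|E_a-E_b|$. Symmetrizing (9) in $a$ and $b$ gives
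$$K(\omega)=\Omega_s^2+\int\frac{\omega^2\,dW(u)}{\omega^2-u^2},\tag{10}$$
$$\Omega_s^2=\kappa\,{\rm Tr}\,[h''\tau_3f(H)]-\sum_{ab}W_{ab}.\tag{11}$$
The last expression is $\kappa$ times the second derivative of the free energy in $\alpha$, so it is the London quantity (1). For $u>0$ one has $dW=(8/\mathcal E)\,{\rm Re}\,\sigma(u)\,du$. The weight $W_<$ is the mass of $W$ in $0\le u<2\Delta_0$. It includes a ballistic quasiparticle peak at $u=0$ if there is one.

The resonance is a peak of the loss function. We describe it by the measure $\rho$ defined by
$$\frac1{K(\omega)-\omega^2}=\int\frac{d\rho(\omega')}{\omega'^2-\omega^2},\qquad d\rho=\frac{2}{\pi\omega}\,{\rm Im}\Big[-\frac{\mathcal E}{\mathcal E(\omega)}\Big]d\omega .\tag{12}$$
Its total weight is one. In the normal state $\Omega_s=0$, and the peak can be arbitrarily broad. We shall see that in the superconductor $W$ is controlled by $\Omega_s^2$.

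## 4. Field theory approach.

We first remove the diamagnetic term. By (6), the operator $V=v\tau_3$ equals $i[H,z]$, and $h''\tau_3=-[z,[z,H]]$. In the eigenbasis of $H$ this gives
$${\rm Tr}\,[h''\tau_3f(H)]=\sum_{ab}|z_{ab}|^2(E_b-E_a)(f_a-f_b)=\sum_{ab}|V_{ab}|^2\,b(E_a,E_b).\tag{13}$$
This step is familiar from the theory of multiband superconductors [15].

Let $G(\zeta)=(\zeta-H)^{-1}$. For real $\epsilon$ and real $y$ with $|y|<\Delta_0$, abbreviate $G=G(y+i\epsilon)$ and define
$$\Pi(y,\epsilon)={\rm Tr}\,[v\,G\,v\,G(-y+i\epsilon)]-{\rm Re}\,{\rm Tr}\,[VGVG].\tag{14}$$
With $\epsilon_n=(2n+1)\pi T$ one has
$$T\sum_n\frac1{(i\epsilon_n-E)(i\epsilon_n-E')}=-b(E,E').$$
Equations (11) and (13) therefore give, at any temperature,
$$\Omega_s^2=\kappa\,T\sum_n\Pi(0,\epsilon_n).\tag{15}$$
At $T=0$ the sum becomes an integral. A shift of the energies by $\pm y$ changes none of their signs, so it leaves the occupation numbers unchanged. Comparison with (9) and (13) then yields
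$$K(\omega)=\kappa\int\frac{d\epsilon}{2\pi}\,\Pi\Big(\frac\omega2,\epsilon\Big),\qquad T=0,\quad 0\le\omega<2\Delta_0 .\tag{16}$$

The function $\Pi$ turns out to be a square. Introduce $X=\tau_1G$ and the Hermitian operator $\tilde v=v\tau_2$, which anticommutes with $\tau_1$. The first relation (7) gives $G(-y+i\epsilon)=-\tau_2G^\dagger\tau_2$. The first trace in (14) is thus
$$-{\rm Tr}\,[\tilde vG\tilde vG^\dagger]=-{\rm Tr}\,[\tilde v\tau_1X\tilde vX^\dagger\tau_1]={\rm Tr}\,[\tilde vX\tilde vX^\dagger].$$
Since $\tau_3\tau_1=i\tau_2$, we have $VG=i\tilde vX$, and the second trace is $-{\rm Tr}\,[\tilde vX\tilde vX]$. Together they give
$$\Pi=\tfrac12{\rm Tr}\,[\tilde v(X+X^\dagger)\tilde v(X+X^\dagger)].$$
The second relation (7) determines the remaining factor:
$$X+X^\dagger=G^\dagger\big[(y-i\epsilon-H)\tau_1+\tau_1(y+i\epsilon-H)\big]G=-2G^\dagger(\Delta-y\tau_1)G .$$
We arrive at the identity
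$$\Pi(y,\epsilon)=2\,{\rm Tr}\,[\tilde vM\tilde vM],\qquad M=G^\dagger(\Delta-y\tau_1)\,G .\tag{17}$$
It holds for each configuration of impurities. Its usefulness comes from the bound
$$M\ge(\Delta_0-|y|)\,G^\dagger G\ge0 .\tag{18}$$
Indeed, for positive $M$ and $M'$ the trace ${\rm Tr}\,[\tilde vM\tilde vM']$ is non-negative, and it is non-decreasing in each of them.

## 5. Sum rules.

Consider $T=0$ first. Only transitions between energies of opposite sign contribute, so $W$ has no weight below $2\Delta_0$. Equations (16)–(18) show that $K(\omega)\ge0$ throughout the gap: the response is inductive for any disorder. Letting $\omega$ increase to $2\Delta_0$ in (10), we find
$$\int\frac{4\Delta_0^2\,dW(u)}{u^2-4\Delta_0^2}\le\Omega_s^2,\qquad T=0.\tag{19}$$

There is no further restriction. Appendix B shows that every pair $(\Omega_s,W)$ with $W$ concentrated on $u>2\Delta_0$ and obeying (19) is a limit of kernels of the model. Thus (19) characterizes the zero-temperature kernels.

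At finite temperature we set $y=0$. Then $M\ge\Delta_0R$, where $R=(\epsilon^2+H^2)^{-1}$ commutes with $\tau_2$. Consequently $\Pi(0,\epsilon)\ge2\Delta_0^2\,{\rm Tr}\,[vRvR]$, and (15) gives
$$\Omega_s^2\ge\kappa\Delta_0^2\sum_{ab}|v_{ab}|^2\phi(E_a,E_b),\tag{20}$$
where
$$\phi(E,E')=2T\sum_n\frac1{(\epsilon_n^2+E^2)(\epsilon_n^2+E'^2)}=\frac{b(E,-E')-b(E,E')}{EE'}.$$
For a uniform gap $\Delta=\Delta_0$, (20) is an equality. In general it bounds the stiffness by the same matrix elements that determine the absorption.

To compare the two, put $u=|E-E'|$, $p=|E+E'|$ and $S(u)=\sinh(u/2T)/(u/2T)$. Then
$$b(E,E')=\frac{S(u)}{4T\cosh(E/2T)\cosh(E'/2T)},\qquad 4EE'=p^2-u^2 .$$
Inequality (20) becomes
$$\Omega_s^2\ge\sum_{ab}W_{ab}\,g(u_{ab},p_{ab}),\qquad g(u,p)=\frac{4\Delta_0^2}{S(u)}\,\frac{S(p)-S(u)}{p^2-u^2}.\tag{21}$$
The function $S$ is a power series in $u^2$ with positive coefficients, so $g$ increases with $p$. Note also that $S(2\Delta_0)=1+1/\eta$.

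If $u<2\Delta_0$, the two energies have the same sign and $p\ge u+2\Delta_0$. Appendix A shows that in this range $g(u,u+2\Delta_0)\ge1/\eta$. If $u\ge2\Delta_0$, we use
$$g(u,p)\ge g(u,0)=\frac{4\Delta_0^2}{u^2}\Big(1-\frac1{S(u)}\Big)\ge\frac{4\Delta_0^2}{(1+\eta)\,u^2}.$$
The result is the sum rule
$$\frac{W_<}{\eta}+\frac{4\Delta_0^2}{1+\eta}\int_{u\ge2\Delta_0}\frac{dW(u)}{u^2}\le\Omega_s^2 .\tag{22}$$
It contains (2). It also shows that $\Omega_s>0$ unless $v=0$, a trivial case that we exclude.

## 6. Plasma resonance in a superconductor.

Let $\Omega_s<2\Delta_0$, and introduce the polarizability of the transitions above the threshold,
$$\chi(\omega)=\int_{u\ge2\Delta_0}\frac{dW(u)}{u^2-\omega^2}.$$
The function $1-\Omega_s^2/\omega^2+\chi(\omega)$ is $\mathcal E(\omega)/\mathcal E$ with the subgap absorption left out. On $0<\omega<2\Delta_0$ it increases strictly from $-\infty$, and it is non-negative at $\Omega_s$. It therefore has exactly one zero there, which we call $\omega_p$:
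$$\frac{\Omega_s^2}{\omega_p^2}=1+\chi(\omega_p),\qquad \omega_p\le\Omega_s .\tag{23}$$

At $T=0$ nothing has been left out. The reflectivity equals one below $\omega_p$ and starts to fall at $\omega_p$. By (19), $0\le\chi\le\Omega_s^2/4\Delta_0^2$ throughout the gap. Substitution in (23) proves (4).

At finite temperature (22) gives $\chi(\omega)\le(1+\eta)\Omega_s^2/(4\Delta_0^2-\omega^2)$, whence
$$0\le\frac1{\omega_p^2}-\frac1{\Omega_s^2}\le\frac{1+\eta}{4\Delta_0^2-\Omega_s^2}.\tag{24}$$

We turn to the width. Label the lines of $W$ by $j$, and define a positive matrix $L$ by the quadratic form
$$q\cdot Lq=\Omega_s^2q_0^2+\sum_j\big(\sqrt{W_j}\,q_0-u_jq_j\big)^2.\tag{25}$$
The coordinate $q_0$ represents the field and the $q_j$ represent the electronic transitions. If $u_j=0$, the coordinate $q_j$ is omitted. For a continuous $W$ the sum becomes an integral.

Let $\mathbf e$ be the unit vector along $q_0$. Eliminating the $q_j$ gives
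$$\mathbf e\cdot(L-\omega^2)^{-1}\mathbf e=\frac1{K(\omega)-\omega^2}.$$
The eigenvalues of $L$ are thus the squared frequencies of the coupled system, and $\rho$ is the spectral distribution of $\mathbf e$.

Write $L=L_c+D^TD$, where $Dq$ has the components $\sqrt{W_j}\,q_0-u_jq_j$ with $u_j<2\Delta_0$. By (23), $L_c$ has a normalized eigenvector $\psi$ with the eigenvalue $\omega_p^2$. This is the plasma oscillation, and its subgap components vanish.

The other components are $\psi_j=\psi_0\sqrt{W_j}\,u_j/(u_j^2-\omega_p^2)$. Hence the oscillator strength $Z=\psi_0^2$ satisfies, by (22),
$$\frac1Z=1+\int_{u\ge2\Delta_0}\frac{u^2\,dW}{(u^2-\omega_p^2)^2}\le1+\frac{4\Delta_0^2(1+\eta)\,\Omega_s^2}{(4\Delta_0^2-\Omega_s^2)^2}.\tag{26}$$

Thermal quasiparticles spread $\psi$ over the eigenfrequencies of $L$, and the brackets in (3) denote the average over this distribution. We estimate the spread in the manner of relative perturbation theory for matrices [16]. By (2),
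$$\|D\psi\|^2=W_<\psi_0^2\le\eta\,\Omega_s^2\psi_0^2\le\eta\,\psi\cdot L_c\psi=\eta\,\omega_p^2 .\tag{27}$$
Next, $(L-\omega_p^2)\psi=D^TD\psi$, and $D^TD\le L$ implies $\|L^{-1/2}D^T\|\le1$. Therefore
$$\Big\langle\frac{(\omega^2-\omega_p^2)^2}{\omega^2}\Big\rangle=\big\|L^{-1/2}(L-\omega_p^2)\psi\big\|^2\le\|D\psi\|^2\le\eta\,\omega_p^2 .\tag{28}$$
This proves (3).

The bound carries over to the loss function. Let $I_\delta$ be the window $|\omega/\omega_p-\omega_p/\omega|<\delta$, which has the length $\delta\,\omega_p$. By (3), the part of $\psi$ outside this window has a norm of at most $\sqrt\eta/\delta$. The triangle inequality for the angles between $\mathbf e$, $\psi$ and the spectral subspace of $I_\delta$ gives
$$\arccos\sqrt{\rho(I_\delta)}\le\arccos\sqrt Z+\arcsin\frac{\sqrt\eta}{\delta},\qquad\delta\ge\sqrt\eta .\tag{29}$$
When $\Omega_s/\Delta_0\to0$ at fixed $x$, one has $Z\to1$, and at least the fraction $1-\eta/\delta^2$ of the loss spectrum lies in the window. No disorder can make the relative width exceed the scale $\sqrt\eta$, which is approximately $\sqrt{2x}\,e^{-x/2}$ at low temperature.

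This exponent is half of the one found in [1], and it is attained. In the sample of Appendix B a narrow quasiparticle transition resonates with the plasmon and splits it into two lines, with $\omega/\omega_p-\omega_p/\omega=\pm\sqrt\eta$.

For a uniform gap and a wide band a stronger, pointwise bound is available. Appendix C shows that, for any normal-state conductivity and $0<\omega<2\Delta$, the largest possible attenuation is
$$\sup\frac{|{\rm Im}\,K(\omega)|}{\Omega_s^2}\simeq\frac\pi2\sqrt{1+\frac{2\Delta}{\omega}}\;\frac{\sinh2\theta}{2\theta}\,e^{-\Delta/T}\qquad(T\to0),\tag{30}$$
where $2\Delta\sinh\theta=\sqrt{\omega(\omega+2\Delta)}$. So in a wide band the activation law of [1] persists as an upper bound, even when the $c$-axis transport is not metallic.

The sharpening by scattering can also be stated in general terms. Put $\Sigma=\int dW/(u^2+\Omega_s^2)$. Equations (10) and (12) give
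$$\int\frac{d\rho}{\omega^2}\le\frac1{\Omega_s^2},\qquad \int\frac{d\rho}{\omega^2+\Omega_s^2}=\frac1{\Omega_s^2(2+\Sigma)}.$$
By partial fractions,
$$\int\frac{(\omega^2-\Omega_s^2)^2}{\omega^2(\omega^2+\Omega_s^2)}\,d\rho\le2-\frac4{2+\Sigma}\le\Sigma .\tag{31}$$
Suppose that in a macroscopic sample scattering spreads the subgap weight over a range $\Gamma$, in the sense that $dW\le W_<\,du/\Gamma$ for $u<2\Delta_0$. Then (22) gives
$$\Sigma\le\frac{\pi\Omega_s}{2\Gamma}\,\eta+\frac{(1+\eta)\,\Omega_s^2}{4\Delta_0^2}.\tag{32}$$
The subgap term is now $\eta$ multiplied by $\pi\Omega_s/2\Gamma$. The line can therefore be narrow even when quasiparticles are numerous and $\eta$ is not small.

Finally, inequivalent junctions make the field non-uniform [17]. To include this, replace $\alpha z$ by $\sum_m\alpha_mz_m$, where the $z_m$ are real diagonal matrices commuting with $\Delta$. For example, $z_m$ may project on the layers above the $m$-th junction, so that $2\alpha_m$ is the gauge-invariant phase difference across it. We take a connected sample and exclude the overall phase.

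Assume that the voltages follow the Josephson relation. The electric energy is then a positive quadratic form in the $\dot\alpha_m$, which we normalize to unity. The quantities $\Omega_s^2$, $W$ and $K$ become real symmetric matrices. Sections 4 and 5 apply to every real combination of the $z_m$, so (19) and (22) hold as matrix inequalities.

In (25), $q_0$ becomes a vector and $\sqrt{W_j}\,q_0$ becomes $w_j\cdot q_0$, where $W_j=w_jw_j^T$. The steps (27) and (28) are unchanged. Thus **every** mode of $L_c$ with non-zero frequency obeys (3). The scatter of the mode frequencies themselves, which causes inhomogeneous broadening [17,18], is not limited by this argument.

## 7. Conclusions.

For a gap of constant sign, the sharpness of the plasma resonance at low temperature does not depend on a model of scattering. The London depth, the minimal gap and the temperature limit its position, its oscillator strength and its thermal width. This answers, in the form of optimal bounds, the questions of [1,3] about hopping through defects and about anisotropic or modulated nodeless gaps.

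In the two-fluid model the normal and superfluid weights are independent parameters, and it was pointed out in [1] that they are hard to define when momentum is not conserved. The weights $W_<$ and $\Omega_s^2$ are always defined, and (2) is equivalent to
$$\frac{W_<}{W_<+\Omega_s^2}\le\frac{x}{\sinh x}.\tag{33}$$
At low temperature the right side is close to $2xe^{-x}$, while the normal fraction of a clean BCS metal is $\sqrt{2\pi x}\,e^{-x}$. Disorder can thus raise the normal fraction above the clean value for the gap $\Delta_0$ only by a factor of order $\sqrt x$.

The sign condition is essential: Appendix B gives a fully gapped sample with a sign change that violates (2). The bounds are therefore meant for $s$-wave layered compounds and multilayers, and they do not apply to $d$-wave cuprates. They also become weak if rare regions make $\Delta_0$ much smaller than the typical gap. We have worked within BCS theory, and have omitted inelastic and magnetic scattering, charge imbalance and oscillations of the gap amplitude.

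The sum rules (19) and (22) involve only the optical conductivity, the London depth and the minimal gap, so they can be tested without fitting a scattering rate. A violation would point to a sign change of the gap, to regions with a smaller gap, or to absorption by a mechanism outside the model.

## Appendix A. The subgap weight function.

We show that $g(u,u+2\Delta_0)\ge1/\eta$ for $0\le u\le2\Delta_0$. Put $t=u/2T\in[0,x]$ and $s=\sinh x/x$, so that $1/\eta=s-1$. From (21),
$$g(u,u+2\Delta_0)=\frac{x}{x+2t}\Big[\frac{t\,\sinh(x+t)}{(x+t)\sinh t}-1\Big].$$
At $t=0$ this equals $s-1$. For $t>0$, expanding $\sinh(x+t)$ and clearing denominators reduces the claim to $B(t)\ge0$, where
$$B(t)=\Big(\coth t-\frac1t\Big)\sinh x+\cosh x-s-2\Big(1+\frac tx\Big)(s-1).$$

The function $\coth t-1/t$ is concave for $t>0$. This is equivalent to $\sinh^3t\ge t^3\cosh t$, which holds term by term in the Taylor series because $(3^{2k+1}-3)/4\ge(2k+1)(2k)(2k-1)$ for $k\ge1$.

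Hence $B$ is concave, and it suffices to check the end points. There $B(x)=2B(0)$, and
$$B(0)=\cosh x-3s+2=\sum_{k\ge2}\frac{(2k-2)\,x^{2k}}{(2k+1)!}>0 .$$

## Appendix B. Extremal samples.

For a uniform gap $\Delta=\Delta_0$, the kernel is a sum over pairs of eigenstates of $h$. Consider a pair with the energies $\xi,\xi'$, and put
$$E=\sqrt{\xi^2+\Delta^2},\qquad E'=\sqrt{\xi'^2+\Delta^2},\qquad \ell^2=\frac12\Big(1+\frac{\xi\xi'+\Delta^2}{EE'}\Big).$$
The squared overlap of the Bogolyubov spinors is $\ell^2$ for energies of equal sign and $1-\ell^2$ for opposite signs. With $C=4\kappa|v_{\xi\xi'}|^2$, the pair contributes
$$\begin{aligned}&C\Delta^2\phi(E,E')&&\text{to }\Omega_s^2,\\&C\ell^2\,b(E,E')&&\text{to }W\text{ at }u=|E-E'|,\\&C(1-\ell^2)\,b(E,-E')&&\text{to }W\text{ at }u=E+E'.\end{aligned}\tag{B.1}$$

A single pair is realized exactly by two identical layers with a flat in-plane band, joined by the hopping amplitude $\gamma$. The levels are $\bar\xi\mp\gamma$ and can be chosen at will. The overall scale $C$ is set independently by $\kappa$ and the number of orbitals.

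First take $\xi=0$ and $\xi'\to0$, at any temperature. Then $\ell^2\to1$, and the pair-breaking weight becomes negligible relative to $\Omega_s^2$. Moreover $W_</\Omega_s^2\to1/g(0,2\Delta)=\eta$, so (2) is optimal.

Choose $C$ so that $\Omega_s=E'-E$. In the limit, $Z=1$, $\omega_p/\Omega_s=1$ and
$$\frac{\mathcal E(\omega)}{\mathcal E}=1-\frac{\Omega_s^2}{\omega^2}-\frac{\eta\,\Omega_s^2}{\omega^2-\Omega_s^2}.$$
Both zeros satisfy $(\omega/\Omega_s-\Omega_s/\omega)^2=\eta$. Thus (3) is optimal too.

Next take $T=0$ and $\xi'=-\xi$. Here $1-\ell^2=\xi^2/E^2$, $b(E,-E)=1/2E$ and $\phi=1/2E^3$. There is one line, at $u=2E$, with the weight
$$W=\Omega_s^2\,\frac{u^2-4\Delta^2}{4\Delta^2}.$$
This is equality in (19), for any $u>2\Delta$. As $u\to\infty$ one has $\chi\to\Omega_s^2/4\Delta^2$, which saturates the right inequality in (4). As $u\to2\Delta$ one has $\chi\to0$, which saturates the left one.

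Now let any $(\Omega_s,W)$ obey (19). Approximate $W$ by finitely many lines, and assign to each line a group of orbitals of the kind just described. The groups are decoupled, so their kernels add. Their total contribution to $\Omega_s^2$ approximates the left side of (19). The remainder is supplied by a group with $u\to2\Delta$, which absorbs nothing in the limit. The resulting kernels converge to (10) for ${\rm Im}\,\omega>0$.

Lastly, give each of the two layers two kinds of orbitals at the Fermi level, with the gaps $+\Delta$ and $-\Delta$. Let the same small amplitude $\gamma$ join all four interlayer pairs. The identity (17) does not require $\Delta>0$. To order $\gamma^2$ it gives $\Omega_s^2\propto\sum_{kl}|v_{kl}|^2\Delta_k\Delta_l=0$. At $T>0$, however, the pairs with equal gaps give a positive $W_<$ of order $\gamma^2$. So (2) fails, although the excitation gap is close to $\Delta$.

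## Appendix C. A wide band.

Let the gap be uniform. Suppose, as in [4,7], that the distribution of the squared matrix elements depends only on $\nu=\xi'-\xi$. The sum of $C$ over pairs then becomes $\int_0^\infty d\nu\,N(\nu)\int d\xi$. Setting $\Delta=0$ identifies $N=(8/\mathcal E)\,{\rm Re}\,\sigma_n$, where $\sigma_n$ is the normal-state conductivity.

Integrating the first line of (B.1) over $\xi$ gives
$$\Omega_s^2=\int N(\nu)\,k_\nu\,d\nu,\qquad k_\nu=\sum_n\frac{4\pi T\Delta^2}{\sqrt{\epsilon_n^2+\Delta^2}\,(4\epsilon_n^2+4\Delta^2+\nu^2)}.\tag{C.1}$$
At $T=0$ this is $k_\nu=2\theta/\sinh2\theta$, with $\nu=2\Delta\sinh\theta$.

For the absorption put $\xi=\Delta\sinh(\beta-\vartheta)$ and $\xi'=\Delta\sinh(\beta+\vartheta)$. Then
$$\nu=2\Delta\cosh\beta\sinh\vartheta,\qquad E'-E=2\Delta\sinh\beta\sinh\vartheta,\qquad E'+E=2\Delta\cosh\beta\cosh\vartheta,$$
$$\ell^2=\frac{\Delta^2\cosh^2\beta}{EE'},\qquad \frac{\partial(E'-E)}{\partial\xi}\Big|_\nu=\frac{\Delta^2\sinh2\vartheta}{EE'}.$$
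For each $\nu>\omega$, the condition $|E'-E|=\omega$ has two solutions $\pm\beta$, with $4\Delta^2\sinh^2\vartheta=\nu^2-\omega^2$.

Since $|{\rm Im}\,K|=(\pi\omega/2)\,dW/d\omega$, for $0<\omega<2\Delta$ we obtain $|{\rm Im}\,K|=\int_\omega^\infty N(\nu)\,a_\nu\,d\nu$, where
$$a_\nu=\frac{2\pi\Delta^2\nu^2\,[f(E_\nu)-f(E_\nu+\omega)]}{(\nu^2-\omega^2)^{3/2}(\nu^2-\omega^2+4\Delta^2)^{1/2}},\qquad 2E_\nu+\omega=\nu\sqrt{1+\frac{4\Delta^2}{\nu^2-\omega^2}}.\tag{C.2}$$
A Lorentzian $N$ reproduces the subgap absorption of [1]. For any $N\ge0$ and any temperature, (C.1) and (C.2) imply
$$\frac{|{\rm Im}\,K(\omega)|}{\Omega_s^2}\le\max_{\nu>\omega}\frac{a_\nu}{k_\nu}.\tag{C.3}$$
Equality is approached when $N$ is concentrated at the maximum.

It remains to let $T\to0$ at fixed $\omega$ and $\Delta$. The energy $E_\nu$ attains its minimum $\Delta$ only at $\nu_0=\sqrt{\omega(\omega+2\Delta)}$, and it tends to infinity at both ends of the range. Apart from the Fermi factors, $a_\nu/k_\nu$ converges locally uniformly to a continuous function. It is also bounded by a power of $E_\nu$, uniformly for $T\le\Delta$.

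The maximum therefore moves to $\nu_0$, where
$$a_{\nu_0}\simeq\frac\pi2\sqrt{1+\frac{2\Delta}{\omega}}\;e^{-\Delta/T}.$$
Dividing by $k_{\nu_0}$ gives (30).
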